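\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{pf}[1][Proof]
 {\par\noindent{\bf #1:}\ }{\ $\blacksquare$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf Bounded barriers and $\omega^q$-plurisubharmonic\\[1mm]
exhaustions near a subvariety}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $Z$ be a closed complex subvariety of dimension less than $q$ in a
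K\"ahler manifold $(M,\omega)$. By a theorem of Verbitsky, some
neighbourhood of $Z$ carries a smooth strictly $\omega^q$-plurisubharmonic
function, which can be taken exhausting if $Z$ is compact. We give a short
elementary proof. The function is a sum of two bounded functions, each
obtained from a partition of unity. No functions with poles and no
regularized maxima are used. The proof works for any Hermitian metric,
and gives exhaustions of arbitrarily small neighbourhoods even when $Z$
is not compact. The same two functions yield Sibony's integrability lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Levi forms and $\omega^q$-plurisubharmonic functions}

Let $(M,\omega)$ be a Hermitian manifold of complex dimension $n$, and fix
an integer $q$ with $1\leq q\leq n$. The Levi form of a smooth real
function $\phi$ is the Hermitian form
\[
L_\phi(\xi)=\sum_{a,b}\frac{\partial^2\phi}{\partial z_a\partial\bar z_b}\,
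\xi_a\bar\xi_b,\qquad \xi\in T^{1,0}M,
\]
associated with $\sqrt{-1}\,\partial\bar\partial\phi=\frac12dd^c\phi$.
For a Hermitian form $A$ with eigenvalues $\alpha_1\leq\dots\leq\alpha_n$
relative to $\omega$, put
\[
\lambda(A):=\alpha_1+\dots+\alpha_q .
\]
We write $\lambda(\phi)$ for $\lambda(L_\phi)$. This is a continuous
function, and $\phi$ is {\bf strictly $\omega^q$-plurisubharmonic} if
$\lambda(\phi)>0$ everywhere. Equivalently, the form
$dd^c\phi\wedge\omega^{q-1}$ is strictly positive. On a K\"ahler manifold
this is strict plurisubharmonicity for the calibration $\omega^q/q!$
(\cite{HL}, \cite[Section 2]{V}).

\subsection{Exhaustions in a neighbourhood of a subvariety}

We say that $\phi:V\to[0,c[$, where $c\leq\infty$, is {\bf exhausting}
if its sublevel sets $\{\phi\leq c'\}$, $c'<c$, are compact. Our purpose is
a simple proof of the following result.

\begin{theorem}[{\cite[Proposition 4.5 and Theorem 4.1]{V}}]\label{old}
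Suppose that $(M,\omega)$ is K\"ahler, and that $Z\subset M$ is a closed
complex subvariety with $\dim_\C Z\leq q-1$. Then some open neighbourhood
of $Z$ carries a smooth strictly $\omega^q$-plurisubharmonic function.
For compact $Z$, the neighbourhood and the function can be chosen so that
the function is exhausting.
\end{theorem}

\begin{pf}
Both assertions are contained in Theorem \ref{main}.
\end{pf}

To obtain an exhaustion, one has to raise a strictly
$\omega^q$-plurisubharmonic function $\phi$ away from $Z$, until it is
larger on the boundary of a neighbourhood than on $Z$. With no control
on the oscillation of $\phi$, this is done by adding a function with a pole
along $Z$. However, the induction which produces $\phi$ can keep
$0\leq\phi<1$ while making $\lambda(\phi)$ as large as we like on $Z$.
A \emph{bounded} barrier is then sufficient, and bounded local barriers
can be glued with no compatibility condition on the overlaps.

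\subsection{Related results in the literature}

For $q$-convex functions, neighbourhood theorems of this kind are due to
Barlet \cite{B}, Demailly \cite{D90} and Col\c toiu \cite{Co}. Napier and
Ramachandran \cite{NR} stated a version for the present class of functions,
with a sketch based on \cite{D90} and \cite{Co}. Fraboni and Napier
\cite[Section 2]{FN} record an existence theorem on complex spaces which
also allows non-compact components of dimension $q$. It rests on Richberg's
extension theorem and on arguments of Greene--Wu, Demailly and Ohsawa, and
we do not reprove it. The case of smooth $Z$ is covered by Harvey and
Lawson \cite{HL}.

The proof in \cite{V} follows \cite{D90} and has three ingredients: an
induction on the singular set, with estimates in a tube around the smooth
part of $Z$; Demailly's almost plurisubharmonic function with a pole along
$Z$ \cite{D82}; and a regularized maximum which removes the pole.
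To construct a function with a pole, one must arrange that the local pieces
have bounded differences. Demailly uses the coherence of the ideal sheaf
for this, and Col\c toiu a convex reparametrization. Of all this we keep
only the induction, and we carry it out at the points of $Z$ alone.

Several devices used below are borrowed. Induction over strata by means of
functions vanishing to second order appears in Forstneri\v c
\cite[Section 2]{F}, for stratified totally real sets; see also Matsumura
\cite[Section 3]{M}. Sums of the form $\sum\theta_j^2e^{v_j}$, and the
completion of the square in their Levi form, come from Demailly's gluing
technique \cite{D82,D92}. For compact sets in $\C^n$, the conclusion of
Proposition \ref{small} is Catlin's property $(P_q)$ (see \cite{FS}), and
Sibony \cite{S87} used property $(P_1)$ to construct Stein neighbourhoods
of closures of pseudoconvex domains. Our contribution is to combine this
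property with the bounded barriers of Lemma \ref{barrier}, which removes
the need for a pole.

\section{Properties of the eigenvalue sum}

\begin{claim}\label{lin}
Let $A$, $B$ be Hermitian forms on $T^{1,0}_xM$.
\begin{description}
\item[(i)] $\lambda(A+B)\geq\lambda(A)+\lambda(B)$, and
$\lambda(tA)=t\lambda(A)$ for $t\geq0$.
\item[(ii)] If $A\geq0$, then $\lambda(A)\geq0$. If in addition
$\dim_\C\ker A<q$, then $\lambda(A)>0$.
\item[(iii)] If $\phi$ is smooth, and $\tau$ is smooth, convex and
non-decreasing, then $\lambda(\tau\circ\phi)\geq\tau'(\phi)\lambda(\phi)$.
\end{description}
\end{claim}

\begin{pf}
Let $e_1,\dots,e_q$ be orthonormal. Expanding these vectors in an eigenbasis
of $A$ gives $\sum_iA(e_i)=\sum_at_a\alpha_a$, with $0\leq t_a\leq1$ and
$\sum t_a=q$. Hence $\lambda(A)$ is the minimum of $\sum_iA(e_i)$ over all
orthonormal $q$-tuples (Ky Fan's principle), and (i) follows. Part (ii) is
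immediate from the definition. Part (iii) follows from (i), (ii) and
$L_{\tau\circ\phi}=\tau'(\phi)L_\phi+\tau''(\phi)|\partial\phi|^2$.
\end{pf}

Apart from Claim \ref{lin}, the proof of the main theorem uses two textbook
facts (\cite[Chapters I and II]{Dbook}). The singular set of a non-empty
closed subvariety is a closed subvariety of smaller dimension, where
$\dim\emptyset=-1$. The function $\log|F|^2$ is plurisubharmonic for any
holomorphic map $F$ with values in $\C^m\setminus\{0\}$.

\section{$\omega^q$-plurisubharmonic exhaustions near a subvariety of
dimension $\leq q-1$}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $Z$ be a closed complex subvariety of a Hermitian manifold
$(M,\omega)$, with $\dim_\C Z\leq q-1$. Then every open set $\Omega\supset Z$
contains an open set $V\supset Z$ with a smooth, exhausting, strictly
$\omega^q$-plurisubharmonic function $\Psi:V\to[0,\infty[$.
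If $Z$ is compact, $V$ can be chosen to carry also a bounded function
$\psi:V\to[0,2[$ with the same three properties.
\end{theorem}

We construct a function $\phi$ in Subsection \ref{ssmall} and a barrier $w$
in Subsection \ref{sbarrier}. The neighbourhood will be $V=\{\phi+w<2\}$.

\subsection{Construction of small functions with a large eigenvalue sum}
\label{ssmall}

\begin{proposition}\label{small}
Let $Z\subset M$ be a closed subvariety with $\dim_\C Z\leq q-1$, and let
$K$ be a continuous function on $M$. Then there is a smooth function
$\phi:M\to[0,1[$ such that $\lambda(\phi)>K$ at every point of $Z$.
\end{proposition}

\begin{pf}
We argue by induction on $\dim Z$. For $Z=\emptyset$, take $\phi=0$.
Otherwise, let $\phi_1$ be a function which works for $\Sing Z$.

Every point $x\in M$ has a neighbourhood $U$ with a smooth function
$u\geq0$ on $U$ such that
\begin{equation}\label{local}
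u=0\quad\text{and}\quad\lambda(\phi_1+u)>K\qquad\text{on } Z\cap U.
\end{equation}
Indeed, if $x\notin Z$ or $x\in\Sing Z$, take $u=0$ and $U$ small. If $x$ is
a smooth point of $Z$, choose coordinates in which
$Z=\{z_{d+1}=\dots=z_n=0\}$, and let $s=|z_{d+1}|^2+\dots+|z_n|^2$. Since
$d<q$, Claim \ref{lin} (ii) gives $\lambda(s)>0$. So $u=Cs$ satisfies the
inequality at $x$ for a large constant $C$, and then near $x$ by continuity.

Take a partition of unity $\{\chi_j\}$ with $\supp\chi_j\subset U_j$, where
each pair $(U_j,u_j)$ is as in \eqref{local}, and put
\[
\tilde\phi:=\phi_1+\sum_j\chi_ju_j\geq0 .
\]
Both $u_j$ and $du_j$ vanish on $Z\cap U_j$. Therefore, at the points of $Z$,
\[
\tilde\phi=\phi_1<1,\qquad L_{\tilde\phi}=\sum_j\chi_jL_{\phi_1+u_j},
\]
and $\lambda(\tilde\phi)>K$ by Claim \ref{lin} (i). To obtain $\phi$, multiply
$\tilde\phi$ by a smooth function $M\to[0,1]$ which equals $1$ near $Z$ and
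is supported in $\{\tilde\phi<1\}$.
\end{pf}

\subsection{Bounded barriers}\label{sbarrier}

The point of the next lemma is that $K$ does not depend on $W$.

\begin{lemma}\label{barrier}
For any closed subvariety $Z\subset M$, there is a continuous function $K$
on $M$ with the following property. For every open set $W\supset Z$, there
is a smooth function $w:M\to[0,6]$ such that
\[
w<\tfrac12\ \text{ on } Z,\qquad
w\geq2\ \text{ on } M\setminus W,\qquad
\lambda(w)\geq-K\ \text{ on } M.
\]
\end{lemma}

\begin{pf}
Choose a locally finite open cover $\{U_j\}$ of $M$, holomorphic maps
$f_j:U_j\to\C^{m_j}$ with $|f_j|\leq1$ and $f_j^{-1}(0)=Z\cap U_j$, and real
functions $\theta_j\in C^\infty_c(U_j)$ with $\sum\theta_j^2=1$. Put
\[
A_j:=2\theta_jL_{\theta_j}-2|\partial\theta_j|^2,\qquad
K:=6\sum_j|\lambda(A_j)| .
\]

Now let $W$ be given. For $k\geq2$, the smooth function
\[
g_j:=3\left(e^{-k^2}+|f_j|^2\right)^{1/k}
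\]
takes values in $]0,6]$ and equals $3e^{-k}<\frac12$ on $Z\cap U_j$.
As $k\to\infty$, it tends to $3$ uniformly on the compact set
$\supp\theta_j\setminus W$, where $f_j$ has no zeros. For each $j$, fix
$k=k_j$ such that $g_j\geq2$ on this set, and let
\[
w:=\sum_j\theta_j^2g_j .
\]
The required bounds on the values of $w$ follow from $\sum\theta_j^2=1$.

The function $v_j:=\log g_j$ is plurisubharmonic, because
$e^{-k^2}+|f_j|^2=|F|^2$ for $F=(e^{-k^2/2},f_j)$. Differentiating
$\theta_j^2e^{v_j}$ and completing the square, we get
\[
L_{\theta_j^2g_j}
=g_j\left(\theta_j^2L_{v_j}
+|\theta_j\partial v_j+2\partial\theta_j|^2+A_j\right)\geq g_jA_j .
\]
By Claim \ref{lin}, $\lambda(w)\geq\sum_jg_j\lambda(A_j)\geq-K$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
If $Z$ is compact, shrink $\Omega$ so that it is relatively compact. Fix a
smooth proper function $\rho:M\to[0,\infty[$. Take $K$ from Lemma
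\ref{barrier}, and increase it so that also $\lambda(\rho)\geq-K$.
Take $\phi$ from Proposition \ref{small} for this $K$. Then take $w$ from
Lemma \ref{barrier} for the open set
$W:=\Omega\cap\{\lambda(\phi)>K\}$, which contains $Z$. Put
\[
\psi:=\phi+w,\qquad V:=\{x\in M\mid\psi(x)<2\}.
\]
We have $\psi<\frac32$ on $Z$ and $\psi\geq2$ outside $W$, so
$Z\subset V\subset W\subset\Omega$. By Claim \ref{lin} (i),
$\lambda(\psi)>0$ and $\lambda(\phi+\rho)>0$ on $V$.

For $c<2$, the set $\{\psi\leq c\}$ is closed in $M$ and contained in $V$.
When $Z$ is compact, this set is therefore compact, and $\psi:V\to[0,2[$ is
exhausting.

For arbitrary $Z$, the positive function
\[
\Psi:=\phi+\rho+\frac1{2-\psi}
\]
satisfies $\lambda(\Psi)>0$ on $V$, by Claim \ref{lin} (i) and (iii). For
$c>0$, the set $\{\Psi\leq c\}$ is a closed subset of the compact set
$\{\rho\leq c\}\cap\{\psi\leq2-1/c\}\subset V$. Hence $\Psi$ is exhausting.
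\end{pf}

\section{A proof of Sibony's lemma without poles}

In \cite[Theorem 5.1]{V}, the function with a pole is used a second time,
to prove the following case of a theorem of Sibony \cite{S85}. Bounded
barriers are enough here as well. The integration by parts is a variant
of the one in \cite{V}.

\begin{theorem}
Suppose that $(M,\omega)$ is K\"ahler, and that $Z\subset M$ is a compact
subvariety with $\dim_\C Z\leq q-1$. Then every closed, weakly positive
$(n-q,n-q)$-form $\Theta$ with locally integrable coefficients on
$M\setminus Z$ has locally integrable coefficients on $M$.
\end{theorem}

\begin{pf}
Take $K$ from Lemma \ref{barrier}, and $\phi$ from Proposition \ref{small}
applied to $K+1$. Let $U:=\{\lambda(\phi)>K+1\}$. Fix a non-negative
$\chi\in C^\infty_c(U)$ which equals $1$ on an open set $N\supset Z$. Fix also
a smooth convex function $\tau:\R\to\R$ with $\tau=0$ on
$]-\infty,\frac32]$ and $\tau'=1$ on $[2,\infty[$.

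Given an open set $W\supset Z$, let $w$ be its barrier, and put
$h:=\tau(\phi+w)$. Then $h$ vanishes near $Z$, and $0\leq h\leq\tau(7)$. By
Claim \ref{lin}, $\lambda(h)\geq0$ on $U$ and $\lambda(h)\geq1$ on
$U\setminus W$. Diagonalizing $L_h$ at a point shows that
$dd^ch\wedge\omega^{q-1}-\frac2q\lambda(h)\,\omega^q$ is strongly positive.
Therefore
\[
\frac2q\int_{N\setminus W}\omega^q\wedge\Theta
\leq\int\chi\,dd^ch\wedge\omega^{q-1}\wedge\Theta
=\int h\,dd^c\chi\wedge\omega^{q-1}\wedge\Theta .
\]
The equality holds because $\omega^{q-1}\wedge\Theta$ is closed on
$M\setminus Z$, and $\chi\,dd^ch-h\,dd^c\chi$ is the $(1,1)$-part of the
differential of $\chi\,d^ch-h\,d^c\chi$, a form with compact support in
$M\setminus Z$.

The last integral is bounded independently of $W$, since $h\leq\tau(7)$ and
$dd^c\chi$ is a fixed form with compact support in $M\setminus Z$. Letting $W$
shrink to $Z$, we obtain $\int_{N\setminus Z}\omega^q\wedge\Theta<\infty$.
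This finishes the proof, because the coefficients of a weakly positive form
are locally bounded by a constant multiple of its trace
\cite[Chapter III, \S1]{Dbook}.
\end{pf}

\end{document}
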